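# The Diversity–Multiplexing Tradeoff of the Two-User MIMO Broadcast Channel, and the Distortion Exponent of Two Parallel Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the diversity–multiplexing tradeoff (DMT) of the two-user slow-fading MIMO broadcast channel without transmitter channel knowledge. The antenna numbers, SNR exponents and diversity requirements are arbitrary, and a common message is allowed. This also gives the optimal tradeoff of two-level diversity-embedded codes on every i.i.d. Rayleigh MIMO channel.

The same method shows that the optimal distortion exponent of a Gaussian source over two parallel Rayleigh channels is $\min\{b,\sqrt b,2\}$ at bandwidth ratio $b$. It also improves the informed-transmitter bound on the distortion exponent whenever both ends have at least two antennas.

## 1. Previous and new results

Logarithms are natural and $\rho\to\infty$ is the SNR. Inequalities between vectors are coordinatewise, and $|\beta|=\sum_i\beta_i$. We write $(a^{[k]},u,\mathbf 0)\in\mathbb R^M$ for the vector with $k$ entries $a$, then one entry $u$, then zeros. For $0\le t\le Ma$, let $\pi_a(t)$ be the vector of this form with $0\le u\le a$ and sum $t$.

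### 1.1 The broadcast channel

Receiver $j\in\{1,2\}$ observes
$$Y_j=\rho^{\alpha_j/2}H_jX+Z_j,\qquad X\in\mathbb C^{M\times n},\quad \mathbb E\|X\|_F^2\le n,$$
where $\alpha_j>0$. The matrices $H_j\in\mathbb C^{N_j\times M}$ and $Z_j$ have i.i.d. $\mathcal{CN}(0,1)$ entries. Receiver $j$ knows $H_j$ and the transmitter does not. There are independent uniform messages $W_0,W_1,W_2$, and receiver $j$ wants $(W_0,W_j)$.

Fix diversities $0<d_j<\alpha_jMN_j$. A nonnegative triple $(r_0,r_1,r_2)$ is *achievable* if there are codes, of any lengths $n(\rho)$, with rates at least $(r_i-o(1))\log\rho$ and error probability at most $\rho^{-d_j+o(1)}$ at receiver $j$. When the two channels have the same law, this is the problem of *diversity-embedded codes* [4], which carry two streams of different reliability.

**Previous results.**

- The DMT is known for point-to-point channels [2] and for multiple access with a common diversity requirement [3].
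- Diggavi and Tse [5] solved diversity embedding when one end has a single antenna. The region is then $r_1\le t_1$, $r_1+r_2\le t_2$, where $t_1\le t_2$ are the single-user multiplexing gains. They showed that this "successive refinability" fails for parallel channels.
- Weng, Anastasopoulos and Pradhan [6] gave inner and outer bounds for the MIMO broadcast channel.
- With no diversity requirement and equal SNR exponents, time sharing is optimal [7, 8].

To my knowledge, the general region has remained open.

Let $\mu_1\ge\dots\ge\mu_M$ be the eigenvalues of $\rho^{\alpha_j}H_j^*H_j$. The *state* of receiver $j$ is the vector with entries $\log\mu_i/\log\rho$, clipped to $[0,\alpha_j]$. Thus the states are the nonincreasing vectors in $[0,\alpha_j]^M$ that vanish after coordinate $m_j=\min(M,N_j)$. Define
$$J_j(\beta)=\sum_{i=1}^{m_j}(M+N_j+1-2i)(\alpha_j-\beta_i),$$
$$\mathcal B_j=\{\text{states }\beta: J_j(\beta)\le d_j\},\qquad t_j=\min_{\beta\in\mathcal B_j}|\beta|.$$
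Then $t_j>0$ is the single-user multiplexing gain at diversity $d_j$ [2]. The weights in $J_j$ decrease with $i$, so $\pi_{\alpha_j}(t_j)\in\mathcal B_j$.

Label the users so that $t_1\le t_2$. Put $a=\alpha_1$ and write $t_1=ka+u$, with $k$ an integer and $0<u\le a$. For $0\le p\le q\le1$ let
$$G(h)=ph+(q-p)(h-u)^++(1-q)(h-a)^+,\qquad G(\beta)=\sum_iG(\beta_i),$$
$$T_1(p,q)=(1-p)(k+1)u+(1-q)k(a-u),\qquad T_2(p,q)=\min_{\beta\in\mathcal B_2}G(\beta).$$

**Theorem 1.** *The triple $(r_0,r_1,r_2)$ is achievable if and only if, for some $0\le p\le q\le 1$,*
$$r_0+r_1\le T_1(p,q),\qquad r_0+r_1+r_2\le\min\{t_2,\;T_1(p,q)+T_2(p,q)\}.$$

Here are two consequences for $\alpha_1=\alpha_2=1$ and $r_0=0$.

* If $r_1=t_1\ge1$, then $G$ must vanish on $[0,1]$, so $r_2=0$. No second stream with positive multiplexing gain and diversity can be embedded in a DMT-optimal code of multiplexing gain at least one.
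* Take $M=N_1=N_2=2$, $d_1=5/2$ and $d_2=1$. Then $T_1=(1-p)/2$ and $T_2(p,1)=\min\{(1+p)/2,\ p+1/3\}$. The region is
$$r_1\le\tfrac12,\qquad r_1+r_2\le1,\qquad 2r_1+r_2\le\tfrac43 .$$
At $r_1=1/3$ the optimum is $r_2=2/3$. Time sharing gives $1/3$, and the code of Section 5 with a constant power split gives $5/9$.

### 1.2 Distortion exponents

A block $S$ of $K$ i.i.d. $\mathcal{CN}(0,1)$ samples is sent in at most $bK$ uses of an $M\times N$ Rayleigh channel at SNR $\rho$. The uses are divided equally among $L$ independent fading blocks, whose gains only the receiver knows. The *distortion exponent* $\Delta^*(b)$ is the supremum of those $\Delta$ for which some joint source–channel codes have expected per-sample squared error at most $\rho^{-\Delta+o(1)}$. The length $K$ is unrestricted.

Laneman, Martinian, Wornell and Apostolopoulos [9] introduced this exponent for two parallel channels, that is, $M=N=1$ and $L=2$. They left the optimum open.

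**Previous results.** Put $m=\min(M,N)$ and $c_i=M+N+1-2i$. The best upper bound I know is the informed-transmitter bound [10, 11],
$$\Delta^*(b)\le\sum_{i=1}^m\min\{b,Lc_i\}.\tag{1}$$
It is attained when $L=m=1$ [11], when $b\ge MNL^2$, and when $L=1$ and $b\le c_m/m$ [12]. At intermediate $b$, the layered and hybrid schemes of [10–12] leave a gap.

**Theorem 2.** *For two parallel channels, $\Delta^*(b)=\min\{b,\sqrt b,2\}$.*

The new range is $1<b<4$. Throughout it the answer is strictly below (1), which equals $\min\{b,2\}$.

**Theorem 3.** *For $L=1$ and all $M,N$,*
$$\Delta^*(b)\le\min_{0\le j\le m}\Big\{jb+(M-j)(N-j)-j\sum_{i=j+1}^m\frac{c_i}{i}\Big\}.$$

Bound (1) is the same expression without the last term. For $m\ge2$ the improvement is strict whenever $c_m/m<b<\sum_ic_i/i$. In particular, the range $b\le c_m/m$ found in [12] is exactly the range where $\Delta^*=mb$. For the $2\times2$ channel, $\min\{2b,b+1,4\}$ improves to $\min\{2b,b+\frac12,4\}$. I do not claim that Theorem 3 is tight in general.

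### 1.3 Method

We use the idea of Raja and Viswanath [1], introduced for the interference channel. A code of diversity $d$ must work in every state whose probability exponent is below $d$. It is therefore a code for a compound channel, and constraints from different states can be combined to beat the worst-state bound. Multilevel superposition supplies the codes.

Here the compound channel contains all rotations of each state. Averaging over rotations assigns to any code a submodular, Schur-convex function (Section 3). We then bound every such function by that of a Gaussian code with three power levels (Section 4).

## 2. Preliminaries

We drop the receiver index when it is not needed.

**State probabilities.** The Wishart eigenvalue density gives the following standard estimates [2], for every state $\beta$ and every $d$:
$$\mathbb P(\mu_i\le\rho^{\beta_i}\text{ for all }i)\ge\rho^{-J(\beta)-o(1)},\qquad \mathbb P(J(\text{state})>d)\le\rho^{-d+o(1)}.\tag{2}$$

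We treat two parallel channels as the channel $H=\operatorname{diag}(h_1,h_2)$ with input $X\in\mathbb C^{2\times n}$. Then (2) holds with the unordered values $\mu_i=\rho|h_i|^2$ and $J(\beta)=2-|\beta|$. In this case the first estimate holds for all $\beta\le(1,1)$, including those with negative entries.

**Pairwise errors.** Suppose two codewords have independent Gaussian entries of variance $v_t\asymp\rho^{-z_t}$ at time $t$. One is sent, together with independent Gaussian interference of variance $v'_t\asymp\rho^{-z'_t}$ per entry. Here $0\le z_t\le z'_t\le\infty$, and $\asymp$ means equality up to constant factors.

The Chernoff bound, averaged over the codewords, shows that in state $\beta$ the likelihood rule prefers the wrong word with probability at most
$$\prod_{t,i}\Big(1+\frac{\mu_iv_t/2}{1+\mu_iv'_t}\Big)^{-1}\le C^n\rho^{-\sum_{t,i}[\min(\beta_i,z'_t)-\min(\beta_i,z_t)]},\tag{3}$$
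where $C$ does not depend on $\rho$ or on the channel.

**Reduction to a compound channel.** Let $\Lambda(\beta)=\operatorname{diag}(\rho^{\beta_i})$. Let $U$ be an independent Haar unitary matrix, except that $U=I$ for parallel channels. Define the observation
$$Y^\beta=\big(U,\ \Lambda(\beta)^{1/2}U^*X+Z\big).$$

**Lemma 4** (after [1]). *Suppose a receiver's expected loss, meaning error probability or distortion, is at most $\rho^{-d+o(1)}$. If $\beta$ satisfies the first estimate in (2), then a receiver observing $Y^\beta$ can attain expected loss at most $\rho^{-(d-J(\beta))+o(1)}$.*

*Proof.* Condition on the event $\{\mu_i\le\rho^{\beta_i}\text{ for all }i\}$. The loss is nonnegative, so (2) gives the stated bound on its conditional mean. In the MIMO case the event depends only on the eigenvalues, so the eigenvectors remain Haar distributed and independent of them. The conditioned channel can therefore be simulated from $Y^\beta$: draw the $\mu_i$, attenuate each coordinate, and add noise. ∎

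## 3. The profile of a code

For each $\rho$, let $(V,X)$ be any random pair, independent of $U$ and the noise, with $\mathbb E\|X\|_F^2\le n$. For $\beta\in\mathbb R^M$ define
$$f_\rho(\beta)=\frac{I(X;Y^\beta\mid V)}{n\log\rho}.$$
A *transfer* replaces $\beta$ by $\beta+\delta e_i-\delta e_j$, where $i\ne j$, $\beta_i\ge\beta_j$ and $\delta\ge0$.

**Lemma 5.** *Let $U$ be Haar. Every sequence $\rho\to\infty$ has a subsequence along which $f_\rho$ converges to a function $f$ with these properties.*

* **(F1)** *$f$ is symmetric, $f(\mathbf 0)=0$, and $0\le f(\beta')-f(\beta)\le|\beta'|-|\beta|$ for $\beta\le\beta'$.*
* **(F2)** *For $\delta>0$ and $j\ne i$, the increment $f(\beta+\delta e_i)-f(\beta)$ is nonincreasing in $\beta_j$.*
* **(F3)** *Transfers do not decrease $f$.*

We call $f$ a *profile*. Property (F3) is related to the sum-set inequalities that Davoodi and Jafar obtain from aligned image sets [13]. Here it follows from submodularity and a small rotation.

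*Proof.* For $A\succeq0$ put $Y_A=A^{1/2}X+Z$ and $\Phi(A)=\frac1nI(X;Y_A\mid V)$. Two observations $Y_A,Y_B$ with independent noises are together equivalent to $Y_{A+B}$. Hence
$$n[\Phi(A+B)-\Phi(A)]=h(Y_B\mid Y_A,V)-h(Z)\ge0 .$$
Conditioning reduces entropy, so for $A,B,C\succeq0$,
$$\Phi(A+B+C)+\Phi(A)\le\Phi(A+B)+\Phi(A+C).\tag{4}$$

Consider the estimate $\hat X=(I+A)^{-1}A^{1/2}Y_A$. Its error is $(I+A)^{-1}(X-A^{1/2}Z)$. Since $\frac1n\mathbb EXX^*\preceq I$, the time-averaged second-moment matrix of this error is at most $(I+A)^{-1}$. The Gaussian entropy bound for $Y_B-B^{1/2}\hat X$ gives
$$0\le\Phi(A+B)-\Phi(A)\le\log\det(I+A+B)-\log\det(I+A).\tag{5}$$

Both (4) and (5) pass to $\bar\Phi(A)=\mathbb E\,\Phi(UAU^*)$, and $f_\rho(\beta)=\bar\Phi(\Lambda(\beta))/\log\rho$. By (5), the functions $f_\rho$ satisfy the two-sided bound in (F1), and $f_\rho(\mathbf 0)\to0$. The Arzelà–Ascoli theorem gives a limit $f$. It is symmetric because $\bar\Phi$ is unitarily invariant. Inequality (4) for diagonal matrices gives (F2).

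For (F3), suppose $\beta_1\ge\beta_2$ and $\delta>0$. Let $R$ rotate the first two coordinates by an angle $\theta$ with $\sin^2\theta=\rho^{\beta_2-\beta_1}$. Take
$$A=\Lambda(\beta),\qquad B=\rho^{\beta_1+\delta}e_1e_1^*,\qquad C=RBR^*.$$
All entries of the nontrivial $2\times2$ block of $A^{1/2}RA^{-1/2}$ have modulus at most 1. Hence $R^*AR\preceq4A$, and
$$A+B\preceq2\Lambda(\beta+\delta e_1),\qquad R^*(A+C)R\preceq5\Lambda(\beta+\delta e_1).$$
From $\sin\theta\,e_2=Re_1-\cos\theta\,e_1$ we get $\rho^{\beta_2+\delta}e_2e_2^*\preceq2B+2C$. Hence
$$\Lambda(\beta+\delta e_1+\delta e_2)\preceq3(A+B+C).$$
By (5), multiplying the argument of $\bar\Phi$ by a constant changes its value by $O(1)$. So (4) yields
$$f(\beta+\delta e_1+\delta e_2)+f(\beta)\le2f(\beta+\delta e_1).$$

It follows that $\partial_2f\le\partial_1f$ at every point of differentiability in the half-space $\beta_1\ge\beta_2$. Since $f$ is Lipschitz, Rademacher's and Fubini's theorems show that it is nondecreasing in the direction $e_1-e_2$ along almost every line in this half-space. By continuity this holds along every line. Symmetry gives (F3). ∎

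A *move* raises one coordinate from a level $s$ to a level $t>s$. Its *slope* is the resulting increase of $f$ divided by $t-s$.

**Lemma 6.** *Let $f$ be a profile and let $i\ne j$.*

1. *If $x\le y$ and $y_j\le x_i$, then $f(y+\delta e_j)-f(y)\le f(x+\delta e_i)-f(x)$ for all $\delta>0$.*
2. *Let a first move raise coordinate $i$ from $s$ to $t$. Let a second move raise coordinate $j$ from $s'\le s$ to $t'\le t$, starting at a vector at least as large as the end vector of the first. Then the slope of the second is at most that of the first.*

*Proof.* Write $D_if(x)=f(x+\delta e_i)-f(x)$. Let $z$ be $x$ with its $j$th coordinate replaced by $y_j$. Then
$$D_jf(y)\le D_jf(z)\le D_if(z)\le D_if(x).$$
The outer inequalities are (F2). The middle one holds because $(z_i+\delta,z_j)$ arises from $(z_i,z_j+\delta)$ by a transfer and possibly a swap.

For part 2, parametrize both moves linearly by $[0,1]$ and apply part 1 at equal parameter values. Divide by $\delta$, let $\delta\to0$, and integrate. ∎

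## 4. Bounding a profile by a Gaussian one

Let $\gamma=\pi_a(t_1)=(a^{[k]},u,\mathbf 0)$. For $\beta\ge0$ put
$$P(\beta)=\sum_i\min(\beta_i,u),\qquad Q(\beta)=\sum_i(\min(\beta_i,a)-u)^+.$$
Then
$$|\beta|-G(\beta)=(1-p)P(\beta)+(1-q)Q(\beta),\qquad T_1=t_1-G(\gamma).\tag{6}$$

**Lemma 7.** *For every profile $f$ there are $0\le p\le q\le1$ such that $G(\gamma)\le f(\gamma)$ and*
$$f(\beta)-G(\beta)\le f(\gamma)-G(\gamma)\quad\text{for all }\beta\ge0\text{ with }P(\beta)\ge(k+1)u.\tag{7}$$

*Proof.* Let $\gamma^-=(u^{[k+1]},\mathbf 0)$. Define three numbers in $[0,1]$:

* $q$ is the supremum of the slopes of the moves $\gamma\to(a^{[k]},v,\mathbf 0)$ with $u<v\le a$. If $u=a$, set $q=1$.
* $\ell$ is the supremum of the slopes of the moves $\gamma^-\to(u^{[k+1]},w,\mathbf 0)$ with $0<w\le u$. If $k+1=M$, set $\ell=0$.
* $p=\min(\ell,q)$.

We need four facts.

(a) A move between vectors $\le\gamma$ that raises a coordinate $i\le k$ from a level $\ge u$ to $a$ has slope at least $q$. This is Lemma 6(2), with the moves defining $q$ as second moves.

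(b) $f(\gamma^-)\ge\ell(k+1)u$. To see this, raise the first $k+1$ coordinates from $0$ to $u$ in turn. Apply Lemma 6(2) with the moves defining $\ell$ as second moves.

(c) From a vector $\ge\gamma$, raising a coordinate $j\ge k+1$ from $u$ to $v\le a$ has slope at most $q$. This follows from (F2) and symmetry.

(d) From a vector $\ge\gamma^-$, raising a coordinate $j>k+1$ from $0$ to $w\le u$ has slope at most $\ell$, again by (F2) and symmetry. From a vector $\ge\gamma$ the slope is also at most $q$, and hence at most $p$. This is trivial if $u=a$. Otherwise, split the move into steps of size at most $a-u$ and apply Lemma 6(1) with $x=\gamma$ and $i=k+1$.

Facts (a) and (b) give $f(\gamma)\ge\ell(k+1)u+qk(a-u)\ge G(\gamma)$.

To prove (7), we first simplify $\beta$ without changing $P$ or decreasing $f-G$. Truncate all entries at $a$. This is allowed by (F1), since $G$ has slope 1 above $a$.

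Next, while two entries lie in $(0,u)$, transfer from the smaller to the larger until one reaches an endpoint. Do the same in $(u,a)$. These transfers preserve $G$ and $P$, and they do not decrease $f$. Finally, sort the entries in nonincreasing order.

Each of the two open intervals now contains at most one entry. Since $P(\beta)\ge(k+1)u$, we have $\beta\ge\gamma^-$.

*Case I: $\beta\ge\gamma$.* Starting at $\gamma$, raise each coordinate $j>k+1$ to $\min(\beta_j,u)$. Then raise each coordinate $j\ge k+1$ with $\beta_j>u$ to $\beta_j$. By (d) and (c), $f$ increases by at most $G(\beta)-G(\gamma)$.

*Case II: $\beta\not\ge\gamma$.* Then $\beta_k<a$, so $\beta_{k+1}=u$. Let $\tau=\sum_{j>k+1}\beta_j$. By (d) and then (a),
$$f(\beta)\le f(\beta_1,\dots,\beta_{k+1},\mathbf 0)+\ell\tau\le f(\gamma)-q\sum_{i\le k}(a-\beta_i)+\ell\tau .$$
This is (7) if $\ell=p$ or $\tau=0$.

If $\ell>p$, then $p=q$, so $G$ is linear on $[0,a]$. Transfer from the coordinates $j>k+1$ to the coordinates $i\le k$ until either $\tau=0$ or the first $k$ entries equal $a$. This preserves $G$ and does not decrease $f$. Both outcomes have already been treated. ∎

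## 5. Proof of Theorem 1

Put $r=r_0+r_1+r_2$.

### Converse

Let $f$ be a profile for $V=(W_0,W_1)$. If $J_j(\beta)<d_j$, Lemma 4 shows that $(W_0,W_j)$ can be decoded from $Y^\beta$ with vanishing error. We also have
$$I(V;Y^\beta)=I(X;Y^\beta)-I(X;Y^\beta\mid V),\qquad I(W_2;Y^\beta)\le I(X;Y^\beta\mid V),$$
and $I(X;Y^\beta)\le n\log\det(I+\Lambda(\beta))$. The states with $J_j<d_j$ are dense in $\mathcal B_j$. Fano's inequality and continuity therefore give
$$r_0+r_1\le|\beta|-f(\beta)\quad(\beta\in\mathcal B_1),\qquad r_2\le f(\beta)\quad(\beta\in\mathcal B_2).\tag{8}$$
The same holds with the users exchanged, for a profile of $V=(W_0,W_2)$.

*The bound $r\le t_2$.* Let $\{j,j'\}=\{1,2\}$ with $\alpha_j\ge\alpha_{j'}$, and let $g$ be the profile for $V=(W_0,W_j)$. Transfers turn $\pi_{\alpha_{j'}}(t_{j'})$ into $\pi_{\alpha_j}(t_{j'})$. By (8), (F3) and (F1),
$$r_{j'}\le g(\pi_{\alpha_j}(t_{j'}))\le g(\pi_{\alpha_j}(t_2))\le g(\pi_{\alpha_j}(t_j))+t_2-t_j\le t_2-r_0-r_j .$$

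*The other two bounds.* Take $p,q$ from Lemma 7 applied to $f$. Then
$$r_0+r_1\le t_1-f(\gamma)\le T_1.$$
Now let $\beta\in\mathcal B_2$. If $P(\beta)\ge(k+1)u$, then (8) and (7) give
$$r\le t_1-f(\gamma)+f(\beta)\le T_1+G(\beta).$$
If $P(\beta)<(k+1)u$, then $\beta_{k+1}<u$, so $Q(\beta)\le k(a-u)$. By (6), $|\beta|-G(\beta)\le T_1$. Hence again
$$r\le t_2\le|\beta|\le T_1+G(\beta).$$
Minimizing over $\beta\in\mathcal B_2$ gives $r\le T_1+T_2$.

### Achievability

We use superposition with a power split that varies within the codeword. Time-varying splits also appear in [12, 14].

Let $r_c=\min(r,T_1)$ and $r_s=r-r_c$. Then
$$r_0+r_1\le r_c\le T_1,\qquad r_s\le T_2,\qquad r_c+r_s\le t_2 .$$
A cloud message of multiplexing gain $r_c$ carries $W_0$, $W_1$ and part of $W_2$. A satellite message of gain $r_s$ carries the rest of $W_2$. Multiply all rates by $1-\varepsilon$.

Let $\zeta_t$ equal $0$, $u$ and $a$ on fractions $p$, $q-p$ and $1-q$ of the $n$ times, up to rounding. Then $\sum_t(h-\zeta_t)^+=nG(h)+O(1)$ for bounded $h\ge0$. Send
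$$X[t]=X_c[t]+\rho^{-\zeta_t/2}X_s[t].$$
The word $X_c$ is indexed by the cloud message, and $X_s$ by both messages. All entries are i.i.d. $\mathcal{CN}(0,1/(8M))$.

Receiver 1 decodes the cloud and treats the satellite as noise. By (3), each wrong cloud has pairwise error exponent at least $n(|\beta|-G(\beta))-O(1)$. The function $h-G(h)$ is concave and nondecreasing. For $\beta\in\mathcal B_1$, transfers lead from $\beta$ to $\pi_a(|\beta|)\ge\gamma$. Therefore
$$|\beta|-G(\beta)\ge|\gamma|-G(\gamma)=T_1.$$

Receiver 2 decodes both messages by maximum likelihood. Let $\beta\in\mathcal B_2$. By (3), a competitor with the same cloud has exponent at least $nG(\beta)-O(1)\ge nT_2-O(1)$. A competitor with a different cloud has exponent at least $n|\beta|-O(1)\ge nt_2-O(1)$.

A message of rate zero creates no competitors, and every positive rate now has a strict margin. For a large fixed $n$, the union bound makes the error probability of receiver $j$ at most $O(\rho^{-d_j})$, uniformly on $\mathcal B_j$. By (2), its overall error probability is at most $\rho^{-d_j+o(1)}$.

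The mean energy is at most $n/4$. By Markov's inequality, some codebook has its energy and both error probabilities at most four times their means. Letting $\varepsilon\to0$ by a diagonal argument completes the proof. ∎

## 6. Upper bounds on the distortion exponent

Fix $0<\Delta<\Delta^*(b)$. Following Ozarow [15] and Tian, Diggavi and Shamai [16], introduce $V_\delta=S+N_\delta$ for $\delta\ge0$, where $N_\delta$ is white Gaussian noise of variance $\rho^{-\delta}$. Couple these noises so that $V_\delta-V_{\delta'}-S$ is a Markov chain for $\delta<\delta'$.

Suppose $0\le\delta<\delta'\le\Delta-J(\beta)$. By Lemma 4, for large $\rho$ there is an estimate $\hat S$ from $Y^\beta$ with distortion at most $\rho^{-\delta'}$. Hence
$$I(V_{\delta'};Y^\beta)\ge h(V_{\delta'})-h(V_{\delta'}-\hat S)\ge K\log(\rho^{\delta'}/2).$$
Also $I(V_\delta;Y^\beta)\le I(V_\delta;S)\le K\log(2\rho^\delta)$. Subtracting, and using $I(X;Y^\beta\mid V)=I(X;Y^\beta)-I(V;Y^\beta)$, gives
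$$I(X;Y^\beta\mid V_\delta)-I(X;Y^\beta\mid V_{\delta'})\ge K\big[(\delta'-\delta)\log\rho-\log4\big].\tag{9}$$
We chain these inequalities across states, as in converses for multilevel diversity coding [17].

### Proof of Theorem 3

The state $\mathbf 1_j=(1^{[j]},\mathbf 0)$ has $J=d(j):=(M-j)(N-j)$. Put $\delta_j=(\Delta-d(j))^+$. By (1), $\Delta\le MN$, so $\delta_0=0$.

Let $f_j$ be a profile for $V_{\delta_j}$, all taken along one subsequence. Since $n\le bK$, (9) gives
$$f_{j-1}(\mathbf 1_j)\ge f_j(\mathbf 1_j)+(\delta_j-\delta_{j-1})/b\qquad(1\le j\le m).$$
By (F1) and (F2), $f(\mathbf 1_j)$ is concave in $j$ for every profile $f$, so $f(\mathbf 1_j)/j$ is nonincreasing. Divide the $j$th inequality by $j$ and sum. Since $f_0(\mathbf 1_1)\le1$, we obtain
$$b\ge\psi(\Delta):=\sum_{j=1}^m\frac{\delta_j-\delta_{j-1}}{j}.$$
The function $\psi$ has slope $1/j$ on $[d(j),d(j-1)]$, so it is convex on $[0,MN]$. Also $\psi(d(j))=\sum_{i>j}c_i/i$. Thus, for each $j\ge1$,
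$$b\ge\sum_{i>j}\frac{c_i}{i}+\frac{\Delta-d(j)}{j}.$$
Rearranging gives the theorem. The term $j=0$ is the bound $\Delta\le MN$. ∎

### Converse in Theorem 2

By (1), it suffices to prove $\Delta^2\le b$. Here $U=I$ and $2n\le bK$. Fix an integer $\nu\ge1$ and put $\eta=\Delta/\nu$. For $0\le l\le\nu$ and integers $i,j\ge0$ define
$$g_l(i,j)=\frac{I\big(X;Y^{(1-i\eta,\,1-j\eta)}\mid V_{\Delta-l\eta}\big)}{n\log\rho}.$$
For any function $g$, write $\Sigma_l(g)=\sum_{i+j=l}g(i,j)$, with $\Sigma_{-1}=0$.

By (4), each of these functions $g$ satisfies
$$g(i,l)+g(i+1,l-i-1)\ge g(i+1,l)+g(i,l-i-1)\qquad(0\le i<l).$$
Summing over $i$ gives
$$\Sigma_l(g)\ge\Sigma_{l-1}(g)+g(l,l)\ge\Sigma_{l-1}(g).$$

Each of the $l+1$ points with $i+j=l$ has $J=l\eta$. So for $l<\nu$, (9) gives
$$\Sigma_l(g_{l+1})\ge\Sigma_l(g_l)+\frac{2\eta(l+1)}{b}-o(1)\ge\Sigma_{l-1}(g_l)+\frac{2\eta(l+1)}{b}-o(1).$$
Summing over $l$ yields $\Sigma_{\nu-1}(g_\nu)\ge\eta\nu^2/b-o(1)$. On the other hand, (5) gives
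$$\Sigma_{\nu-1}(g_\nu)\le2\sum_{i\ge0}(1-i\eta)^++o(1)\le\frac1\eta+2+o(1).$$
Hence $\Delta^2/b\le1+2\eta$. Let $\nu\to\infty$. ∎

## 7. Achievability in Theorem 2

Since $\Delta^*$ is nondecreasing in $b$, it suffices to treat $b<4$. Put $\Delta=\min(b,\sqrt b)$ and $s_0=2-\Delta$. The code combines time layering and superposition, as does the Box scheme of [12]. The new ingredient is the following power allocation.

**Lemma 8.** *There is a function $z:[s_0,2]\times[0,1]\to[0,1]$, nondecreasing in $s$ and a step function with at most two pieces in $\tau$, with the following property. Put $F_s(h)=\int_0^1\min(h,z(s,\tau))\,d\tau$. For $s_0\le s<s'\le2$, and for $\beta\in[0,1]^2$ with $|\beta|\ge s'$,*
$$\sum_{i=1}^2[F_{s'}(\beta_i)-F_s(\beta_i)]\ge\frac2b(s'-s).\tag{10}$$

*Proof.* In our construction $F_s(h)$ is Lipschitz in $s$. It therefore suffices to show that $\sum_i\partial_sF_s(\beta_i)\ge2/b$ for almost every $s<|\beta|$. Assume $\beta_1\ge\beta_2$.

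If $b\le1$, take $z=(s-s_0)/b$. Then $z\le s-1<\beta_2$, and the sum of the derivatives is $2/b$.

Now let $1<b<4$, so that $b=\Delta^2$. Put $s_*=1+(\Delta-1)^2$. On $[s_0,s_*]$ define $x(s)\ge y(s)$ and $w(s)$ by
$$x+y=s,\qquad xy=(s-s_0)^2/b,\qquad w=x'.$$
The difference $x-y$ is the geometric mean of the affine functions $s\pm2(s-s_0)/\Delta$, both positive on $[s_0,2)$. So $x$ is smooth and concave, and $w$ is nonincreasing.

We have $y'=1-w$. Differentiating $xy$ twice gives
$$wy+(1-w)x=\frac{2(s-s_0)}{b},\qquad 2w(1-w)-w'(x-y)=\frac2b.\tag{11}$$
The pair $(x,y)$ equals $(s_0,0)$ at $s_0$ and $(1,(\Delta-1)^2)$ at $s_*$. The first identity in (11) then gives $w(s_0)=1$ and $w(s_*)=1/b$. Hence $x$ and $y$ are nondecreasing.

Extend the three functions continuously to $[s_*,2]$ by $x=1$, $y=s-1$ and $w=1/b$. Set
$$z(s,\tau)=\begin{cases}y(s),&\tau\le w(s),\\ x(s),&\tau>w(s).\end{cases}$$
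This is nondecreasing in $s$. For $h\in[0,1]$ and almost every $s$,
$$\partial_sF_s(h)=wy'\,\mathbf 1_{h>y}+(1-w)x'\,\mathbf 1_{h>x}-w'\,[\min(h,x)-\min(h,y)].$$

Suppose $s<s_*$. Both indicators then have coefficient $w(1-w)$. Since $|\beta|>x+y$, either $\beta_1>x$ or $y<\beta_2\le\beta_1\le x$. In both cases at least two of the four indicators for $\beta_1,\beta_2$ equal 1, and the two brackets sum to at least $x-y$. By (11), the total is at least $2/b$.

Suppose $s>s_*$. Then $\beta_2>s-1=y$, and the total is $2w=2/b$. ∎

**The code.** Fix $\nu\ge1$ and $0<\varepsilon<1$. Put $\eta=\Delta/\nu$, $s_l=s_0+l\eta$ and $n=\lfloor bK/2\rfloor$.

Quantize each real source coordinate with $\nu$ nested uniform quantizers on $[-\log\rho,\log\rho]$. Each stage refines the previous one by the factor $\lfloor\rho^{(1-\varepsilon)\eta/2}\rfloor$. Each layer then has at most $\rho^{(1-\varepsilon)\eta K}$ values. The first $l$ layers give distortion at most $\rho^{-(1-\varepsilon)l\eta+o(1)}$.

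Give layer $l\in\{1,\dots,\nu\}$ an independent Gaussian codebook, with variance $\rho^{-z(s_{l-1},\,t/n)}/(8\nu)$ on both subchannels at time $t$. Send the sum of the layers. In state $\beta$, the receiver successively decodes the layers with $s_l\le|\beta|$, treating later layers as noise.

By (3) and (10), each pairwise error exponent is at least $\eta K-O(1)$. For a large fixed $K$, the probability of any error in the attempted layers is therefore $O(\rho^{-4})$. Reconstructions are bounded by $O(\log\rho)$. By the Cauchy–Schwarz inequality, these errors add at most $\rho^{-2+o(1)}$ to the distortion.

If exactly $l$ layers are attempted, then $|\beta|<s_{l+1}$. By (2), this has probability at most $\rho^{-(\Delta-(l+1)\eta)+o(1)}$. The expected distortion is thus at most
$$\sum_{l=0}^\nu\rho^{-(\Delta-(l+1)\eta)-(1-\varepsilon)l\eta+o(1)}+\rho^{-2+o(1)}\le\rho^{-((1-\varepsilon)\Delta-\eta)+o(1)}.$$
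As in Section 5, Markov's inequality gives a deterministic code that meets the power constraint and has the same exponent. Letting $\varepsilon\to0$ and $\nu\to\infty$ proves Theorem 2. ∎
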